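\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Tur\'an and Delsarte duality]{A short proof of duality for the Tur\'an and Delsarte problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 43A35, 52A41, 52C22}
\keywords{Tur\'an problem, Delsarte problem, linear duality, tiling}

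\begin{abstract}
Kolountzakis, Lev and Matolcsi proved that the Tur\'an and Delsarte problems in $\R^d$ have no duality gap, that both problems and their duals have extremizers, and that the extremizers satisfy tiling-type relations. We give a short proof of these results which treats the two problems together. It rests on a compactly supported function whose Fourier transform dominates every Schwartz function up to a constant. With this function, one application of the Hahn--Banach theorem gives both strong duality and a dual extremizer. We also recover the characterization of convex tiles by their Delsarte bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $U\subset\R^d$ be an origin-symmetric open neighborhood of $0$, of finite measure. The Tur\'an problem asks for the supremum $T(U)$ of $\int f$ over the continuous positive definite functions with $f(0)=1$ that vanish outside $U$ (see \cite{Rev11} for its history). If $f$ is only required to be nonpositive outside $U$, one obtains the Delsarte constant $D(U)$, which is the source of the linear programming bound for packings \cite{CE03}. Each problem has a dual, with value $T'(U)$ or $D'(U)$, in which one looks for a positive definite distribution that equals $\del_0$ in $U$ and whose Fourier transform has a large atom at the origin.

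In a finite group the identities $T(U)T'(U)=1$ and $D(U)D'(U)=1$ follow from finite-dimensional linear programming \cite{MR14}. In $\R^d$, strong duality was obtained for the Delsarte problem by Cohn, de Laat and Salmon \cite{CLS22}, and for the Tur\'an problem on a ball by Gabardo \cite{Gab24}. Kolountzakis, Lev and Matolcsi \cite{KLM25} proved both identities under mild conditions on the boundary of $U$, together with the existence of extremizers and the relations between them. For each problem they study the closure of a cone in a product of $L^1$ spaces and lines, and separate a point from that closure. A further compactness argument gives the dual extremizer.

Later work has concerned other groups. Berdysheva, Farkas, Ga\'al, Ramabulana and R\'ev\'esz \cite{BFGRR26} proved Delsarte duality on locally compact abelian groups with no boundary condition, by means of a dual cone intersection formula in a Wiener amalgam space. Broucke and R\'ev\'esz \cite{BR26} did the same for the Tur\'an problem, with the dual variables required to vanish on $U$ in a stronger sense. Their proof describes a dual cone in a symmetrized amalgam space. Salmon \cite{Sal26} obtained primal and dual extremizers for packing programs on the product of $\R^k$ with a compact group.

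The purpose of this note is to prove the duality theorem of \cite{KLM25} without closures of cones, intersection formulas or amalgam spaces. We view the dual problem as an extension problem for the functional
\[
L(f)=f(0)-M^{-1}\int f,\qquad M=T(U)\ \text{ or }\ M=D(U).
\]
The definition of $M$ says exactly that $L(f)\ge0$ whenever $f$ satisfies the constraint outside $U$ and $\ft f\ge0$. What is needed is a positive measure which represents this positivity on the Fourier side. We exhibit a function $w$, supported in $U$, such that every Schwartz function is dominated by a multiple of $\ft w$. The Hahn--Banach theorem then produces the measure directly, and this measure is already optimal. Such a function $w$ cannot be smooth, but it is given by a one-line formula. The same function supplies the only estimate needed for weak duality.

The tools are classical. Extending a positive functional from a majorizing subspace is M.~Riesz's method for the moment problem, and its use for positive definite functions goes back to Krein \cite{Kre40}; see also \cite{Rud63}. In discrete groups, Virosztek \cite{Vir18} based a duality proof on an interior point of the cone of positive definite functions (see \cite[Section 2]{BFGRR26}), and $w$ serves as a substitute for such a point. The inward translations in Lemma~\ref{lem:parseval} and the deduction of weak tiling in Section~\ref{s:tiling} follow \cite{KLM25}. The weak compactness argument for the primal extremizer is of the kind used in \cite{GN19,BRR24}.

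Section~\ref{s:prelim} fixes the notation. In Section~\ref{s:problems} we define the problems and state the theorem, which is proved in Section~\ref{s:duality} from textbook facts alone. Section~\ref{s:tiling} contains the application to convex bodies, and Section~\ref{s:remarks} some remarks.

\section{Preliminaries}\label{s:prelim}

We write $m$ for Lebesgue measure, $A^c$ for the complement of $A\subset\R^d$, and $B_R$ for the open ball of radius $R$ about the origin. A \emph{test function} is a smooth function with compact support, and $\Sw$ is the Schwartz space. We set
\[
\ft f(t)=\int f(x)e^{-2\pi i\langle t,x\rangle}\,dx,\qquad \check f(t)=\ft f(-t),
\]
and $\ft\al(\ph)=\al(\ft\ph)$ for a tempered distribution $\al$. Thus $\al(\ph)=\ft\al(\check\ph)$.

A positive distribution is a positive measure. If it is tempered, then Schwartz functions are integrable against it, and it acts on them by integration. If $f\in L^1(\R^d)$ is continuous and $\ft f\ge0$, then $\ft f$ is integrable and
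\begin{equation}\label{eq:pd}
\|f\|_\infty=f(0)=\int\ft f,
\end{equation}
see \cite[Chapter I, Corollary 1.26]{SW71}. If such an $f$ is real, then it is even.

We use the Hahn--Banach theorem in the following form \cite[Theorem 3.2]{Rud91}: for every real-valued sublinear functional $p$ on a real vector space there is a linear functional $\mu$ with $\mu\le p$.

\section{The two problems and their duals}\label{s:problems}

\subsection{Admissible domains}
Throughout, $U\subset\R^d$ is an open set of finite measure with $0\in U=-U$. It may be unbounded or disconnected. We say that $U$ has a \emph{continuous boundary} if each $b\in\partial U$ is the center of an open ball $B$ such that, in suitable orthonormal coordinates,
\begin{equation}\label{eq:chart}
U\cap B=\{x\in B: x_d<\gamma(x_1,\dots,x_{d-1})\}
\end{equation}
with $\gamma$ continuous. Let $e_d$ be the last coordinate vector. For all small $\eps>0$, the point $b+\eps e_d$ is then interior to $U^c$. So a continuous boundary implies that
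\begin{equation}\label{eq:regular}
U^c\text{ is the closure of its interior.}
\end{equation}

\subsection{The Tur\'an and Delsarte constants}
Let $\cC$ be the convex cone of real, even, continuous functions $f\in L^1(\R^d)$ such that
\[
f=0\text{ on }U^c\quad\text{(Tur\'an case)},\qquad
f\le0\text{ on }U^c\quad\text{(Delsarte case)}.
\]

\begin{definition}
A function $f\in\cC$ is \emph{admissible} if $f(0)=1$ and $\ft f\ge0$. The supremum $M$ of $\int f$ over the admissible functions is denoted by $T(U)$ in the Tur\'an case and by $D(U)$ in the Delsarte case.
\end{definition}

Fix an even test function $\psi$, supported in $U$, with
\[
\psi\ge0,\qquad\ft\psi\ge0,\qquad\psi(0)=1,
\]
for instance the normalized convolution square of a nonnegative even test function with small support. It is admissible, and every admissible $f$ satisfies $f\le\one_U$ by \eqref{eq:pd}. Hence $0<M\le m(U)$.

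\subsection{The dual constants}

\begin{definition}
A tempered distribution $\al=\del_0+\be$ is \emph{admissible} if $\ft\al$ is a positive measure, $\be$ is supported in $U^c$, and, in the Delsarte case, $\be$ is a positive measure. The supremum $M'$ of $\ft\al(\{0\})$ over the admissible distributions is denoted by $T'(U)$ in the Tur\'an case and by $D'(U)$ in the Delsarte case.
\end{definition}

We call an admissible $f$ \emph{extremal} if $\int f=M$, and an admissible $\al$ \emph{extremal} if $\ft\al(\{0\})=M'$.

\subsection{The duality theorem}
The following statement contains Theorems 4.3, 4.7, 4.9, 4.10, 5.3, 5.4, 5.6 and 5.8 of \cite{KLM25}.

\begin{thm}\label{thm:main}
Let $U\subset\R^d$ be an open set of finite measure with $0\in U=-U$. In the Tur\'an case, assume that $U$ has a continuous boundary.
\begin{enumerate}
\item[(i)] We have $MM'=1$, and there is an extremal distribution $\al$.
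\item[(ii)] If \eqref{eq:regular} holds, as it does in the Tur\'an case, then there is an extremal function $f$.
\item[(iii)] If $f$ and $\al$ are extremal, then $\ft\al$ is supported in $\{\ft f=0\}\cup\{0\}$, and
\[
\ft f\cdot\ft\al=\del_0,\qquad \ft f*\ft\al=1\ \text{ a.e.}
\]
In the Delsarte case, moreover, $\al$ is supported in $\{f=0\}\cup\{0\}$, and
\[
f\cdot\al=\del_0,\qquad f*\al=1\ \text{ a.e.}
\]
\end{enumerate}
\end{thm}

In \cite{KLM25} condition \eqref{eq:regular} is assumed for the Delsarte case of (i) and (iii) as well. That Delsarte duality needs no such condition is not new; see \cite{CLS22,BFGRR26}.

\section{Linear duality and extremizers}\label{s:duality}

\subsection{A majorant}
Define
\[
h(t)=(1+|t|)^{-d-1},\qquad w=\psi\cdot\ft h.
\]
The function $w$ is real, even and continuous, with compact support in $U$. In particular $w\in\cC$. Since $h(t-s)\ge h(t)h(s)$, we have
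\[
\ft w=\ft\psi*h\ge ch,\qquad c=\int\ft\psi\,h>0.
\]
Therefore $\|g\|:=\sup|g|/\ft w$ is a continuous norm on $\Sw$, and
\begin{equation}\label{eq:major}
|g|\le\|g\|\,\ft w,\qquad g\in\Sw.
\end{equation}

\subsection{Weak linear duality}
In this subsection $f$ and $\al=\del_0+\be$ are admissible, and the hypotheses of Theorem~\ref{thm:main} are in force. In the Tur\'an case $\be$ need not be a measure, and \emph{the integrals with respect to $\be$ in \eqref{eq:weak} and \eqref{eq:parseval} are to be omitted}.

\begin{prop}\label{prop:weak}
We have
\begin{equation}\label{eq:weak}
\ft\al(\{0\})\int f+\int_{t\ne0}\ft f\,d\ft\al+\int|f|\,d\be\le1.
\end{equation}
In particular, $MM'\le1$.
\end{prop}

This will follow from a localized Parseval formula.

\begin{lem}\label{lem:parseval}
For every test function $\ph$,
\begin{equation}\label{eq:parseval}
\int(\check\ph*\ft f)\,d\ft\al=\ph(0)+\int\ph f\,d\be.
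\end{equation}
\end{lem}

\begin{proof}
Since $\al=\del_0$ in $U$, we have
\[
\int\ft\psi(t-s)\,d\ft\al(t)=\al\big(\psi e^{-2\pi i\langle s,\cdot\rangle}\big)=1
\]
for every $s$. By \eqref{eq:major} and Tonelli's theorem, it follows that
\begin{equation}\label{eq:bound}
\int(|g|*\ft f)\,d\ft\al\le\|g\|\int(\ft\psi*h*\ft f)\,d\ft\al=\|g\|\int h,\qquad g\in\Sw.
\end{equation}
Put $u=\ph f$. Then $\check u=\check\ph*\ft f$ belongs to $L^1(\ft\al)$. Let $\rho_n$ be any smooth probability densities supported in balls $B_{r_n}$ with $r_n\to0$. Then $u*\rho_n$ is a test function, so
\[
\int\check u\,\check\rho_n\,d\ft\al=(u*\rho_n)(0)+\be(u*\rho_n).
\]
By dominated convergence the left side tends to the left side of \eqref{eq:parseval}. Also $u*\rho_n\to u$ uniformly, with supports in a fixed compact set. This proves the lemma in the Delsarte case, where $\be$ is a measure.

In the Tur\'an case we choose $\rho_n$ so that $\be(u*\rho_n)=0$. As \eqref{eq:parseval} is linear in $\ph$, a partition of unity allows us to assume that $\ph$ is supported in $U$, or outside $\overline U$, or in a ball $B$ as in \eqref{eq:chart}. In each case there are vectors $y_n\to0$ with $\supp u+y_n\subset U$. Indeed, in the first two cases we take $y_n=0$. In the third, $\supp u$ is a compact subset of $B$ on which $x_d\le\gamma(x_1,\dots,x_{d-1})$, and we take $y_n=-\eps_ne_d$ with small $\eps_n>0$. If $\rho_n$ is supported close enough to $y_n$, then $u*\rho_n$ is supported in $U$, where $\be$ vanishes.
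\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Apply the lemma to $\ph_\eps(x)=\psi(\eps x)$. Since $f\le0$ on $U^c$, it gives
\[
\int(\check\ph_\eps*\ft f)\,d\ft\al+\int\ph_\eps|f|\,d\be=1.
\]
Both integrands are nonnegative, and they tend pointwise to $\ft f$ and $|f|$ as $\eps\to0$. Fatou's lemma yields \eqref{eq:weak}.
\end{proof}

\subsection{Strong linear duality}
The next proposition and the inequality $MM'\le1$ together prove Theorem~\ref{thm:main}(i). The proposition uses no condition on the boundary.

\begin{prop}\label{prop:strong}
There is an admissible distribution $\al$ with $\ft\al(\{0\})\ge M^{-1}$.
\end{prop}

\begin{proof}
Let $L(f)=f(0)-M^{-1}\int f$. By \eqref{eq:pd} and the definition of $M$,
\begin{equation}\label{eq:pos}
L(f)\ge0\quad\text{whenever } f\in\cC \text{ and } \ft f\ge0.
\end{equation}
For real $g\in\Sw$ define
\[
p(g)=\inf\{L(f): f\in\cC,\ \ft f\ge g\}.
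\]
By \eqref{eq:major}, the function $\|g\|w$ competes in this infimum, and \eqref{eq:pos} applies to $f+\|g\|w$ for every competing $f$. Hence
\[
|p(g)|\le L(w)\|g\|.
\]
Since $\cC$ is a convex cone, $p$ is sublinear. The Hahn--Banach theorem gives a linear functional $\mu\le p$ on the real Schwartz functions. As $p$ is invariant under the reflection $t\mapsto-t$, we may replace $\mu$ by its even part.

We have $|\mu(g)|\le L(w)\|g\|$, so $\mu$ extends by complex linearity to a tempered distribution. If $g\le0$, then $f=0$ competes, and so $\mu(g)\le p(g)\le0$. Thus $\mu$ is a positive measure. Set
\[
\al=M^{-1}+\ft\mu,\qquad\text{so that}\qquad\ft\al=M^{-1}\del_0+\mu.
\]
It remains to check the conditions on the even distribution $\be=\al-\del_0$. For a test function $\ph\in\cC$ we have $p(\ft\ph)\le L(\ph)$, and therefore
\[
\be(\ph)=\mu(\ft\ph)-L(\ph)\le0.
\]
If $\ph$ is a real even test function supported in $U$, then $\pm\ph\in\cC$, so $\be(\ph)=0$. Hence $\be$ is supported in $U^c$. In the Delsarte case $\cC$ also contains every nonpositive even test function, so $\be$ is a positive measure.
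\end{proof}

\subsection{Existence of an extremal function}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take admissible $f_j$ with $\int f_j\to M$. From $|f_j|\le1$, $f_j\le\one_U$ and $\int f_j\ge0$ we get $\|f_j\|_2^2\le\|f_j\|_1\le2m(U)$. So we may assume that $f_j\to f$ weakly in $L^2(\R^d)$. Then also $\ft f_j\to\ft f$ weakly, whence $\ft f\ge0$ a.e.\ and $\int_{B_R}\ft f\le1$ for all $R$. Thus $f$ is a real, even, continuous function with $|f|\le f(0)\le1$.

The constraint on $U^c$ passes to the weak limit almost everywhere. By continuity and \eqref{eq:regular}, it holds everywhere on $U^c$. The set $U\cup B_R$ has finite measure and $f_j\le0$ outside it, so
\[
\int_{U\cup B_R}f=\lim_j\int_{U\cup B_R}f_j\ge M.
\]
Letting $R\to\infty$, we find by monotone convergence on $U^c$ that $f\in L^1(\R^d)$ and $\int f\ge M$. Hence $0<f(0)\le1$, and $f/f(0)$ is extremal.
\end{proof}

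\subsection{Relations between the extremizers}
We first record a standard fact.

\begin{lem}\label{lem:conv}
Let $\al$ be admissible in the Delsarte case. If $v\in L^1(\R^d)$ and $\ft v\cdot\ft\al=\del_0$, then $v*\al=1$ a.e.
\end{lem}

\begin{proof}
For a test function $\ph\ge0$, the function
\[
(\al*\ph)(x)=\int e^{2\pi i\langle t,x\rangle}\ft\ph(t)\,d\ft\al(t)
\]
is bounded. As $\al$ is positive, $|v|*\al$ is therefore locally integrable, and Fubini's theorem gives
\[
(v*\al*\ph)(x)=\int e^{2\pi i\langle t,x\rangle}\ft v(t)\ft\ph(t)\,d\ft\al(t)=\int\ph.
\]
Since $\ph$ is arbitrary, $v*\al=1$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The first term in \eqref{eq:weak} equals $MM'=1$, so the remaining terms vanish. Since $f$ and $\ft f$ are continuous, this gives the assertions about supports and products. In the Delsarte case, $f*\al=1$ a.e.\ by Lemma~\ref{lem:conv}.

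By \eqref{eq:bound} and Fubini's theorem, $\ft f*\ft\al$ is a locally integrable function which defines a tempered distribution, and the left side of \eqref{eq:parseval} is its action on $\check\ph$. The right side is now $\ph(0)=\int\check\ph$. As the test functions are dense in $\Sw$, we conclude that $\ft f*\ft\al=1$ a.e.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. In the Tur\'an case the last paragraph does not use extremality, so there $\ft f*\ft\al=1$ a.e.\ for all admissible $f$ and $\al$.

\section{The Delsarte packing bound and tiling}\label{s:tiling}

Let $A\subset\R^d$ be a bounded measurable set of positive measure, and put
\[
f_A=m(A)^{-1}\one_A*\one_{-A},\qquad\Delta(A)=\{x:m(A\cap(A+x))>0\}.
\]
The set $\Delta(A)=\{f_A>0\}$ is a bounded, open, origin-symmetric neighborhood of $0$, and $f_A$ is admissible for it. Hence $D(\Delta(A))\ge\int f_A=m(A)$.

The set $A$ \emph{tiles by translations} if some of its translates partition $\R^d$ up to measure zero. It \emph{weakly tiles its complement} \cite{LM22} if $\one_A*\be=\one_{A^c}$ a.e.\ for some positive locally finite measure $\be$. As in \cite{KLM25}, the application uses one geometric result, \cite[Theorem 1.4]{KLM23}: \emph{a convex body which weakly tiles its complement also tiles by translations.}

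\begin{thm}[{\cite[Theorem 6.4]{KLM25}}]
A convex body $A\subset\R^d$ satisfies $D(\Delta(A))=m(A)$ if and only if it tiles by translations.
\end{thm}

Thus for every convex body that does not tile, the Delsarte bound $D(\Delta(A))^{-1}$ on the packing density is strictly smaller than the volume bound $m(A)^{-1}$.

\begin{proof}
Suppose that $D(\Delta(A))=m(A)$, so that $f_A$ is extremal. By Theorem~\ref{thm:main} there is an admissible $\al=\del_0+\be$ such that $\ft\al(\{0\})=m(A)^{-1}$ and the rest of $\ft\al$ is carried by the zeros of $\ft f_A=m(A)^{-1}|\ft\one_A|^2$. Hence $\ft\one_A\cdot\ft\al=\del_0$, and Lemma~\ref{lem:conv} gives $\one_A*\be=\one_{A^c}$ a.e. By the result just quoted, $A$ tiles.

Conversely, let $A+\Lambda$ be a tiling and let $f$ be Delsarte admissible for $\Delta(A)$. Put $F=\Lambda\cap B_R$, a finite set, and $E=A+F$. Then $\ft\one_E=\ft\one_A\cdot S$, where $S(t)=\sum_{\lambda\in F}e^{-2\pi i\langle t,\lambda\rangle}$. Differences of distinct points of $\Lambda$ lie outside $\Delta(A)$, and $|\ft\one_A|\le m(A)$. So
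\[
|F|\ge\sum_{\lambda,\lambda'\in F}f(\lambda-\lambda')=\int\ft f\,|S|^2\ge m(A)^{-2}\int\ft f\,|\ft\one_E|^2.
\]
Since $m(E)=|F|\,m(A)$, for large $R$ this can be written as
\[
m(A)\ge\int f(x)\,\frac{m(E\cap(E+x))}{m(E)}\,dx.
\]
If $A\subset B_r$, then $B_{R-r}\subset E\subset B_{R+r}$ up to measure zero, so the quotient tends to $1$ as $R\to\infty$. Dominated convergence gives $\int f\le m(A)$.
\end{proof}

\section{Remarks}\label{s:remarks}

\subsection{}
Let $T_0(U)$ be the Tur\'an constant defined by functions with compact support contained in $U$. Whether $T_0(U)=T(U)$ is discussed in \cite[Section 7.1]{KLM25}. The proof of Proposition~\ref{prop:strong} applies unchanged to the cone of functions in $\cC$ with compact support in $U$, because this cone contains $w$ and the real even test functions supported in $U$. For $f$ in this cone, Lemma~\ref{lem:parseval} needs no boundary condition, as one can take $y_n=0$. Therefore
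\[
T_0(U)\,T'(U)=1
\]
for every open set $U$ of finite measure with $0\in U=-U$. By Theorem~\ref{thm:main}, it follows that $T_0(U)=T(U)$ whenever $U$ has a continuous boundary.

\subsection{}
The inward translations in Lemma~\ref{lem:parseval} serve to show that $\be$ annihilates functions which vanish on $U^c$, though perhaps not near $U^c$. This is a question of spectral synthesis. In \cite{BR26} such a property is part of the definition of the dual problem, and no boundary condition is then required. We have kept the dual problem of \cite{KLM25}, and we have not attempted the generality of \cite{BFGRR26,BR26}.

\end{document}
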